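\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[claim]{Definition}

\newcommand{\link}{\operatorname{link}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\con}{\mathfrak{c}}

\begin{document}

\title[Prescribed density]{Almost measured Boolean algebras of every topological density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every infinite cardinal is the topological density of a Boolean algebra
which satisfies Kelley's criterion for a strictly positive measure up to
polylogarithmic factors, and hence the $\sigma$-bounded chain condition.
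The factors cannot be removed in ZFC. We also characterize the densities of
algebras with a strictly positive measure, up to $\con^{+\omega}$ in ZFC and
everywhere under the singular cardinal hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Boolean algebra and $B^{+}=B\setminus\{0\}$. The topological
density $d(B)$ is the least number of centered sets covering $B^{+}$, that is,
the density of the Stone space $St(B)$. A set is $m$-linked if any $m$ or fewer
of its members have a non-zero meet, and $\link_m(B)$ is the least number of
$m$-linked sets covering $B^{+}$. Thus
$\link_2(B)\leq\link_3(B)\leq\dots\leq d(B)$. The algebra satisfies Shanin's
condition if, for each regular uncountable $\kappa$, every $\kappa$-sequence in
$B^{+}$ has a centered subsequence of length $\kappa$. Measures on Boolean
algebras are finitely additive probabilities, $\con=2^{\aleph_0}$, and
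logarithms are to base $2$.

How strong a chain condition can be imposed on an algebra of prescribed
density? Rabus and Shelah \cite{RS} showed in ZFC that each uncountable cardinal
is the density of a ccc algebra, indeed of one with Shanin's condition. This
removed the set-theoretic assumptions from an earlier theorem of Hajnal,
Juh\'asz and Szentmikl\'ossy \cite{HJS}. We know of no later strengthening.

The natural goal is a strictly positive measure. By Kelley's theorem \cite{Ke},
$B$ has one if and only if $B^{+}=\bigcup_k C_k$, where for some
$\varepsilon_k>0$ every sequence of $n$ members of $C_k$ has a subsequence of
length at least $\varepsilon_k n$ with non-zero meet. We come within a power of
$\log n$ of this condition.

\begin{theorem}\label{t1}
For each infinite cardinal $\mu$ there is a Boolean algebra $B$ such that:
\begin{enumerate}
\item[(1)] $d(B)=\link_8(B)=\mu$;
\item[(2)] $B^{+}=\bigcup_{k\geq 1}C_k$, where for all $k$ and all $n\geq 4$,
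every sequence of $n$ members of $C_k$ has a subsequence of length at least
$n/(\log n)^k$ with non-zero meet;
\item[(3)] $B$ satisfies Shanin's condition.
\end{enumerate}
\end{theorem}

By (2), the antichains in each $C_k$ have bounded finite size. So $B$ satisfies
the $\sigma$-bounded chain condition of Horn and Tarski \cite{HT}. Even this
consequence appears to be new.

For actual measures there is an obstruction. Let $\non(\cN_\lambda)$ be the
least size of a subset of $\{0,1\}^\lambda$ which is not null for the usual
product measure.

\begin{theorem}\label{t2}
Let $\mu$ be an infinite cardinal. If $\mu$ is the topological density of a
Boolean algebra with a strictly positive measure, then
$\mu\leq\non(\cN_{2^\mu})$. The converse holds if $\mu\leq\con$, and also if
$\theta^{\aleph_0}\leq\mu$ for all $\theta<\mu$.
\end{theorem}

The converse covers all $\mu\leq\con^{+\omega}$, and under the singular cardinal
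hypothesis it covers all $\mu$. In particular, ZFC proves that some algebra with
a strictly positive measure has density exactly $\aleph_1$. The new part of
Theorem~\ref{t2} is the case $\mu\leq\con$; the rest follows from known facts
about measure algebras.

We also show that, consistently, Theorem~\ref{t1} fails for $\mu=\aleph_2$ if
$(\log n)^k$ is replaced by a constant depending on $k$, or if $8$ is replaced
by $2$. We do not know whether a slower unbounded function can replace the
logarithm, whether $3$ can replace $8$, or whether the converse in
Theorem~\ref{t2} holds for all $\mu$ in ZFC.

For Theorem~\ref{t1} we place a copy of a given algebra at each node of a tree.
Each branch receives $\mu$ new generators, and the meet of any two of them is
required to lie below an element chosen by the branch at one of its nodes.
Relations of this kind, and the diagonal argument which bounds the density from
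below, come from \cite{RS}. The main new step is Lemma~\ref{main}. Among $n$
branches, each one leaves the majority direction at most $\log n$ times, and
guessing a bounded number of these departures removes all conflicts between the
relations.

Section 2 collects the tools. Section 3 contains the construction and its chain
conditions, and Section 4 completes the proof of Theorem~\ref{t1}. Section 5
proves Theorem~\ref{t2} and the consistency statement.

\section{Preliminaries}

This section introduces the form of Theorem~\ref{t1}(2) with which we work, and
the colourings needed for the lower bound. We often use the inequality
$|B|\leq 2^{d(B)}$, and the fact that $d$ and $\link_m$ do not increase on
passing to a subalgebra. We also need the Hewitt--Marczewski--Pondiczery theorem
and its extension by Engelking and Kar{\l}owicz \cite{EK}. Here $\mu$ is infinite.

\begin{enumerate}
\item[(HMP)] A product of at most $2^\mu$ spaces of density at most $\mu$ has
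density at most $\mu$. In particular, if $|I|\leq 2^\mu$ and $1\leq|S|\leq\mu$,
there is a family of at most $\mu$ functions $I\to S$ containing an extension of
every finite partial function.
\item[(EK)] If $|I|\leq 2^\mu$, there is a family of at most $\mu^{\aleph_0}$
functions $I\to\{0,1\}$ containing an extension of every countable partial
function.
\end{enumerate}

\begin{definition}
Let $k\geq1$. A set $C\subseteq B^{+}$ is \emph{$k$-thick} if for every $n\geq4$
and every $F\subseteq C$ with $|F|\leq n$ there is a measure $\nu$ on $B$ such
that $\nu(a)\geq(\log n)^{-k}$ for all $a\in F$. It is \emph{thick} if it is
$k$-thick for some $k$. The algebra $B$ is \emph{almost measured} if some dense
subset of $B^{+}$ is a countable union of thick sets.
\end{definition}

\begin{proposition}\label{basic}
\begin{enumerate}
\item[(1)] If $B$ is almost measured, then $B^{+}$ is the union of an increasing
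sequence $\langle C_k:k\geq1\rangle$ in which $C_k$ is $k$-thick. These sets
satisfy Theorem~\ref{t1}(2).
\item[(2)] Being almost measured, and Shanin's condition, are each preserved by
arbitrary free products.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The upward closure of a $k$-thick set is $k$-thick. The union of two
$k$-thick sets is $(k+1)$-thick, since we can average two measures and
$\log n\geq2$. So $B^{+}$ is an increasing union of thick sets $D_i$. Choose
$k_0<k_1<\dots$ such that $D_i$ is $k_i$-thick, and put
$C_k=\bigcup\{D_i:k_i\leq k\}$.

If $a_1,\dots,a_n\in C_k$ and $n\geq 4$, some measure $\nu$ has
$\sum_i\nu(a_i)\geq n/(\log n)^k$. Hence some atom of the subalgebra generated by
the $a_i$ lies below $a_i$ for at least $n/(\log n)^k$ indices $i$.

(2) Decompose each factor $A_i$ into sets $C_{i,k}$ as in (1). Let $D_k$ consist
of the meets $\bigwedge_{i\in s}a_i$ with $|s|\leq k$ and $a_i\in C_{i,k}$. The
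union of the $D_k$ is dense, and product measures show that $D_k$ is
$k^2$-thick. For Shanin's condition, given $\kappa$ non-zero meets of elements of
the factors, thin out so that their supports form a $\Delta$-system. Then apply
Shanin's condition in each of the finitely many factors in the root.
\end{proof}

\begin{proposition}\label{colour}
For each infinite cardinal $\theta$ there are sets
$J(\alpha,\beta)\subseteq\theta$ of size less than $\theta$, for
$\alpha<\beta<\theta^{+}$, such that
\[
\bigcup\{J(\alpha,\beta):\alpha<\beta\text{ in }X\}=\theta
\quad\text{for every }X\in[\theta^{+}]^{\theta^{+}}.
\]
If $\theta$ is regular, they can be taken to be singletons.
\end{proposition}

\begin{proof}
For regular $\theta$ this is Todor\v{c}evi\'c's theorem
$\theta^{+}\nrightarrow[\theta^{+}]^2_{\theta}$, see \cite{To}. In general we
follow \cite{RS}. Fix injections $q_\beta:\beta\to\theta$ and let
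$J(\alpha,\beta)=\{j:j<q_\beta(\alpha)\}$. Given $X$, take $\beta\in X$ with
$|X\cap\beta|=\theta$. Then $q_\beta[X\cap\beta]$ is unbounded in $\theta$.
\end{proof}

\section{Construction of the algebra, and its chain conditions}

Fix an infinite cardinal $\mu$ and a Boolean algebra $A$ with $0\neq1$. We define
an algebra $\cB(A,\mu)$, give a criterion for its basic elements to have a common
point, and deduce that it inherits both chain conditions from $A$.

Well-order $W=\{(\alpha,\beta):\alpha<\beta<\mu\}$ by comparing first the
coordinates $\beta$ and then the coordinates $\alpha$. A \emph{branch} is a
function $\rho:W\to A^{+}$. For $w\in W$, let $\rho\res w$ be the restriction of
$\rho$ to the strict predecessors of $w$. Such restrictions are called
\emph{nodes}. Note that $\rho\res w$ determines $w$. Let $P$ be the set of
branches and $N$ the set of nodes.

\begin{definition}
Let $Z$ be the closed subspace of $\{0,1\}^{P\times\mu}\times St(A)^N$ consisting
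of the pairs $(x,y)$ such that, for all $\rho\in P$ and $w=(\alpha,\beta)\in W$,
\begin{equation}\label{rel}
x(\rho,\alpha)=x(\rho,\beta)=1\ \Longrightarrow\ \rho(w)\in y(\rho\res w).
\end{equation}
Then $\cB(A,\mu)$ is the algebra of clopen subsets of $Z$.
\end{definition}

\begin{definition}
A \emph{condition} $p$ consists of:
\begin{enumerate}
\item[(a)] a set of branches $R_p=\{\rho^p_i:i<r\}$, enumerated without
repetition, with $1\leq r<\omega$;
\item[(b)] a set $L_p$ of ordinals
$0=\alpha^p_0<\dots<\alpha^p_{l-1}<\mu$, with $2\leq l<\omega$;
\item[(c)] functions $f_p:R_p\times L_p\to\{0,1\}$ and $g_p:N_p\to A^{+}$, where
\[N_p=\{\rho\res(\alpha,\beta):\rho\in R_p,\ \alpha<\beta\text{ in }L_p\}.\]
\end{enumerate}
We require, for $\rho\in R_p$ and $w=(\alpha,\beta)$ with $\alpha<\beta$ in $L_p$,
that
\begin{equation}\label{cond}
f_p(\rho,\alpha)=f_p(\rho,\beta)=1\ \Longrightarrow\ g_p(\rho\res w)\leq\rho(w).
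\end{equation}
Put $[p]=\{(x,y)\in Z: f_p\subseteq x\text{ and }g_p(u)\in y(u)
\text{ for all }u\in N_p\}$.
\end{definition}

\begin{proposition}
The sets $[p]$ are non-empty and form a base of $Z$.
\end{proposition}

\begin{proof}
Extend $f_p$ by zeros to $x$, and choose any $y$ with $g_p(u)\in y(u)$ for
$u\in N_p$. By \eqref{cond}, $(x,y)\in[p]$.

Now let a point $(x,y)\in Z$ and a basic product neighbourhood of it be given.
Choose $R_p,L_p$ so that $R_p\times L_p$ and $N_p$ contain all the coordinates
which the neighbourhood restricts. Let $f_p$ be the restriction of $x$. By
\eqref{rel}, we can choose $g_p(u)\in y(u)$ so small that \eqref{cond} holds and
$[p]$ lies inside the neighbourhood.
\end{proof}

The \emph{shape} of $p$ consists of $r$, $l$ and the matrix
$\langle f_p(\rho^p_i,\alpha^p_j):i<r,\,j<l\rangle$. There are countably many
shapes. An \emph{object} is an element of the disjoint union of $P$, $\mu$ and
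$N$. The \emph{list} of $p$ is the finite sequence of objects
\[
\rho^p_i\ \ (i<r),\qquad \alpha^p_j\ \ (j<l),\qquad
\rho^p_i\res(\alpha^p_j,\alpha^p_{j'})\ \ (i<r,\ j<j'<l),
\]
where the indices are arranged in an order depending only on $r$ and $l$. A node
may occupy several places in the list. For each object $o$ in the list, let
$\pi_p(o)$ be the set of places it occupies.

A family $G$ of conditions is \emph{aligned} if its members have the same shape
and $\bigcup_{p\in G}\pi_p$ is a function. So an object common to two lists
occupies the same places in both. It follows that $f=\bigcup_{p\in G}f_p$ is a
function.

A \emph{demand} of an aligned family $G$ is a pair $(\rho,w)$, with
$w=(\alpha,\beta)\in W$, such that $f(\rho,\alpha)=f(\rho,\beta)=1$. Its
\emph{node} is $\rho\res w$ and its \emph{value} is $\rho(w)$. It is \emph{met} if
there is $s\in G$ with $\rho\res w\in N_s$ and $g_s(\rho\res w)\leq\rho(w)$. Since
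$f$ is a function, \eqref{cond} gives the following.

\begin{enumerate}
\item[$(*)$] Suppose that $p,q\in G$, $\alpha<\beta$ and
$f_p(\rho,\alpha)=f_q(\rho,\beta)=1$. If $\beta\in L_p$ or $\alpha\in L_q$, then
the demand $(\rho,(\alpha,\beta))$ is met.
\end{enumerate}

\begin{proposition}\label{amalg}
Let $G$ be aligned, and suppose that:
\begin{enumerate}
\item[(a)] for each node $u$, the set $\{g_p(u):p\in G,\ u\in N_p\}$ is centered;
\item[(b)] no unmet demand has its node in $\bigcup_{p\in G}N_p$;
\item[(c)] unmet demands with the same node have the same value.
\end{enumerate}
Then some point of $Z$ lies in $[p]$ for all $p\in G$.
\end{proposition}

\begin{proof}
Extend $f$ by zeros to $x$. If $u\in\bigcup_{p\in G}N_p$, let $y(u)$ be an
ultrafilter containing the set in (a). If $u$ is the node of an unmet demand, let
$y(u)$ contain the value of that demand. By (b) and (c) these instructions are
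consistent. Choose the other $y(u)$ arbitrarily. For every demand $(\rho,w)$, met
or not, we have $\rho(w)\in y(\rho\res w)$. So $(x,y)\in Z$, and this point lies
in each $[p]$.
\end{proof}

The next proof uses two familiar finite devices: the halving argument behind
heavy-path decompositions \cite{ST}, and random labelling as in colour-coding
\cite{AYZ}.

\begin{lemma}\label{main}
If $A$ is almost measured, then so is $\cB(A,\mu)$.
\end{lemma}

\begin{proof}
Write $A^{+}=\bigcup_kC_k$ as in Proposition~\ref{basic}(1). Fix $k$ and a shape,
with parameters $r,l$ and lists of length $e$. Let $Q$ be the set of conditions
$p$ of this shape for which $g_p$ takes values in $C_k$. Countably many such sets
cover all conditions, so it suffices to show that $\{[p]:p\in Q\}$ is thick.

Let $n\geq4$ and $F\subseteq Q$, with $1\leq|F|\leq n$. Put
$R=\bigcup_{p\in F}R_p$, so that $|R|\leq rn$. For each node $u=\rho\res w$ with
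$\rho\in R$ and $w\in W$, choose a value $\delta(u)$ which occurs most often in
the family
\[\langle\sigma(w):\sigma\in R,\ \sigma\res w=u\rangle.\]
Say that $\rho\in R$ \emph{deviates} at $w$ if $\rho(w)\neq\delta(\rho\res w)$. In
that case, at most half of the members of $R$ which agree with $\rho$ below $w$
also agree with it at $w$. Hence $\rho$ deviates at most $\log(rn)$ times, and the
set
\[
D(\rho)=\{\beta:\rho\text{ deviates at }(\alpha,\beta)\text{ for some }\alpha<\beta\}
\]
has at most $\log(rn)$ elements.

Define the \emph{trace} $t_p:r\times l\to\omega$ of $p\in F$ as follows. If
$\alpha^p_j\notin D(\rho^p_i)$, then $t_p(i,j)=0$. If $\alpha^p_j$ is the $m$-th
element of $D(\rho^p_i)$, counting from $1$, then $t_p(i,j)=m$. There are at most
$(1+\log(rn))^{rl}$ traces.

\begin{claim}
If $G\subseteq F$ is aligned and all its members have the same trace, then $G$
satisfies clauses (b) and (c) of Proposition~\ref{amalg}.
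\end{claim}

To prove the claim, let $(\rho,w)$ be an unmet demand, with $w=(\alpha,\beta)$.
Take $p,q\in G$ with $f_p(\rho,\alpha)=f_q(\rho,\beta)=1$. By alignment we can
write
\[\rho=\rho^p_i=\rho^q_i,\qquad\alpha=\alpha^p_j,\qquad\beta=\alpha^q_{j'}.\]
If $\beta\in D(\rho)$, then $t_p(i,j')=t_q(i,j')\neq0$ implies
$\alpha^p_{j'}=\beta$, and the demand is met by $(*)$. So $\beta\notin D(\rho)$.
In particular $\rho(w)=\delta(\rho\res w)$. Thus the value of an unmet demand is
determined by its node, which proves (c).

For (b), suppose that $\rho\res w\in N_s$ for some $s\in G$. Then
$\alpha,\beta\in L_s$, so $\alpha=\alpha^s_j$ and $\beta=\alpha^s_{j'}$ by
alignment. Let $\sigma=\rho^s_i$. As $p,q,s$ have the same shape,
\[f_s(\sigma,\alpha)=f_s(\sigma,\beta)=1.\]
Some branch in $R_s$ agrees with $\rho$ below $w$, and $0\in L_s$. Hence the node
$\rho\res(0,\beta)$ belongs to $N_s$. This node occurs in the list of $q$ as
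$\rho^q_i\res(\alpha^q_0,\alpha^q_{j'})$. It must occupy the same place in the
list of $s$, so
\[\rho\res(0,\beta)=\sigma\res(0,\beta).\]
Moreover $t_s(i,j')=t_q(i,j')=0$, so $\beta\notin D(\sigma)$. Thus neither $\rho$
nor $\sigma$ deviates at any pair $(\gamma,\beta)$. By induction on
$\gamma<\beta$, they agree at all these pairs. Therefore $\sigma\res w=\rho\res w$
and $\sigma(w)=\rho(w)$. Applying \eqref{cond} to $s$ and $\sigma$, we get
$g_s(\rho\res w)\leq\rho(w)$. So the demand is met, a contradiction. The claim is
proved.

Now make the following finitely many random choices, all independently.
\begin{enumerate}
\item[(i)] Choose $t$ uniformly from the set of traces of members of $F$.
\item[(ii)] For each object $o$ in the list of some member of $F$, choose $\pi(o)$
uniformly from the $2^e$ sets of places.
\item[(iii)] For each $u\in\bigcup_{p\in F}N_p$, consider the elements $g_p(u)$
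with $p\in F$ and $u\in N_p$. As $C_k$ is $k$-thick, there is a measure giving each
of them mass at least $(\log n)^{-k}$. According to this measure, choose an atom
$a(u)$ of the finite subalgebra which they generate.
\end{enumerate}
Let
\[
G=\{p\in F: t_p=t,\ \pi_p\subseteq\pi,\text{ and }
a(u)\leq g_p(u)\text{ for all }u\in N_p\}.
\]
This family is aligned. It satisfies clause (a) of Proposition~\ref{amalg}, and by
the claim also (b) and (c). For each possible $G$ fix a point $z_G\in Z$ lying in
$[p]$ for all $p\in G$. Let $\nu$ be the distribution of $z_G$. For every $p\in F$,
\[
\nu([p])\geq\Pr(p\in G)\geq(1+\log(rn))^{-rl}\cdot 2^{-e^2}\cdot(\log n)^{-ke}.
\]
Since $\log n\geq2$, this is at least $(\log n)^{-k'}$ for some $k'$ depending only
on $r$, $l$ and $k$.
\end{proof}

\begin{lemma}\label{shanin}
If $A$ satisfies Shanin's condition, then so does $\cB(A,\mu)$.
\end{lemma}

\begin{proof}
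Let $\kappa$ be regular and uncountable, and let $p_\xi$, $\xi<\kappa$, be
conditions. Thin out so that they have one shape, the sets of objects in their
lists form a $\Delta$-system with root $O$, and the functions $\pi_{p_\xi}$ agree
on $O$. The family is then aligned. Thin out again so that the elements
$g_{p_\xi}(u)$ form a centered set for each node $u\in O$. This gives clause (a) of
Proposition~\ref{amalg}.

For each two distinct branches in $O$, take the first pair in $W$ at which they
differ. Let $I$ be the finite set of coordinates of these pairs. Discard the
finitely many $\xi$ for which $L_{p_\xi}\setminus O$ meets $I$.

Let $(\rho,(\alpha,\beta))$ be an unmet demand of the remaining family, with
$f_{p_\xi}(\rho,\alpha)=f_{p_\zeta}(\rho,\beta)=1$. By $(*)$,
$\beta\notin L_{p_\xi}$ and $\alpha\notin L_{p_\zeta}$. Hence $\xi\neq\zeta$,
$\rho\in O$ and $\alpha,\beta\notin O$. So no list contains both $\alpha$ and
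$\beta$, which gives (b). Also $\alpha\notin I$, so no two branches in $O$ first
differ at $(\alpha,\beta)$. As the branch of every unmet demand lies in $O$, this
gives (c). Thus the remaining sets $[p_\xi]$ have a common point.
\end{proof}

\section{Computing the density}

We bound the density from below and from above, and then choose $A$.

\begin{lemma}\label{lower}
Let $\mu=\theta^{+}$, and let $J$ be as in Proposition~\ref{colour}. If
$|J(w)|<\link_m(A)$ for all $w\in W$, then $\link_{2m}(\cB(A,\mu))\geq\mu$.
\end{lemma}

\begin{proof}
Suppose that $2m$-linked sets $\Lambda_j$, $j<\theta$, cover $\cB(A,\mu)^{+}$. For
$u\in N$ and $a\in A$ let $a^u=\{(x,y)\in Z:a\in y(u)\}$. The map $a\mapsto a^u$ is
a homomorphism, so each set
\[
\Lambda_{j,u}=\{a\in A^{+}:b\cap b'\subseteq a^u\text{ for some }b,b'\in\Lambda_j\}
\]
is $m$-linked. By the hypothesis on $J$, we can define a branch $\rho$ by recursion
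on $w\in W$ so that
\[\rho(w)\in A^{+}\setminus\bigcup_{j\in J(w)}\Lambda_{j,\rho\res w}.\]

For $\alpha<\mu$ let $b_\alpha=\{(x,y)\in Z:x(\rho,\alpha)=1\}$. This set is
non-empty, since $x$ may vanish everywhere else. Some $\Lambda_j$ contains
$b_\alpha$ for $\theta^{+}$ many $\alpha$. Among these choose $\alpha<\beta$ with
$j\in J(w)$, where $w=(\alpha,\beta)$. By \eqref{rel},
$b_\alpha\cap b_\beta\subseteq\rho(w)^{\rho\res w}$. Thus
$\rho(w)\in\Lambda_{j,\rho\res w}$, contrary to the choice of $\rho$.
\end{proof}

\begin{lemma}\label{upper}
If $d(A)\leq\mu$, then $d(\cB(A,\mu))\leq\mu$.
\end{lemma}

\begin{proof}
Fix a dense set $Y\subseteq St(A)$ of size at most $\mu$. Since $|A|\leq2^\mu$,
there are at most $2^\mu$ objects. For each finite $e$, (HMP) gives a family
$\Pi_e$ of at most $\mu$ functions from the set of objects to $\mathcal P(e)$ which
contains an extension of every finite partial function. Assign the following data
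to a condition $p$ with a list of length $e$:
\begin{enumerate}
\item[(i)] its shape, and a member of $\Pi_e$ extending $\pi_p$;
\item[(ii)] for each place in the list occupied by a node $u$, an ultrafilter in
$Y$ containing $g_p(u)$;
\item[(iii)] the set $L_p$.
\end{enumerate}
There are at most $\mu$ possibilities. Let $G$ be the family of all conditions with
given data. It is aligned by (i), and satisfies clause (a) of
Proposition~\ref{amalg} by (ii). By (iii) and $(*)$, all its demands are met. So the
sets $[p]$, $p\in G$, have a common point. One such point for each $G$ gives a
dense subset of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We define an algebra $B_\mu$ for each infinite $\mu$. Let $A_0$ be the four-element
algebra, so that $\link_2(A_0)=2$.

\smallskip\noindent\emph{Case 1.} $\mu=\aleph_0$. Take the free product of
$\aleph_0$ copies of $A_0$. It is countable and has an infinite antichain.

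\smallskip\noindent\emph{Case 2.} $\mu=\theta^{+}$ with $\theta$ regular. Let
$B_\mu=\cB(A_0,\mu)$. Taking the sets $J(w)$ to be singletons, we get
$\link_4(B_\mu)=d(B_\mu)=\mu$ from Lemmas~\ref{lower} and~\ref{upper}.

\smallskip\noindent\emph{Case 3.} $\mu$ is an uncountable limit cardinal. Let
$B_\mu$ be the free product of the algebras $B_{\theta^{+}}$ for infinite regular
$\theta<\mu$. Each of them is a subalgebra, so $\link_4(B_\mu)\geq\mu$. By (HMP),
$d(B_\mu)\leq\mu$.

\smallskip\noindent\emph{Case 4.} $\mu=\theta^{+}$ with $\theta$ singular. Let
$B_\mu=\cB(B_\theta,\mu)$. By Case 3, $|J(w)|<\theta=\link_4(B_\theta)$. So
Lemmas~\ref{lower} and~\ref{upper} give $\link_8(B_\mu)=d(B_\mu)=\mu$.

\smallskip
In each case (1) holds. The algebra $A_0$ is almost measured and satisfies Shanin's
condition. Both properties pass to $B_\mu$ by Proposition~\ref{basic}(2) and
Lemmas~\ref{main} and~\ref{shanin}. This gives (3), and (2) follows from
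Proposition~\ref{basic}(1).
\end{proof}

\section{Strictly positive measures}

It remains to prove Theorem~\ref{t2} and to mark the limits of Theorem~\ref{t1}.
We begin with a second construction. It uses the idea of Shelah's black box: a
branch of an $\omega$-tree records how a given small set of points behaves along
that same branch.

\begin{lemma}\label{small}
Let $\aleph_0\leq\mu\leq\con$ and $\lambda=2^\mu$. If $\mu\leq\non(\cN_\lambda)$,
then some Boolean algebra with a strictly positive measure has density $\mu$.
\end{lemma}

\begin{proof}
Let $\Sigma_n=\{0,1\}^n\cup\{\star\}$. Give $\star$ mass $1-2^{-n-1}$, and divide
the remaining mass equally among the other points of $\Sigma_n$.

An \emph{array} is a family $E=\langle E_{m,n}:m,n<\omega\rangle$ of clopen subsets
of $\{0,1\}^\lambda$, decreasing in $n$, such that $E_m=\bigcap_nE_{m,n}$ has
measure at least $1-2^{-m}$. There are at most $\lambda^{\aleph_0}=\lambda$ arrays.
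Every null set is contained in a null set depending on countably many coordinates.
So, by inner regularity, it is disjoint from $\bigcup_mE_m$ for some array $E$.

Let $H$ be the set of pairs consisting of an array and a sequence in
$\bigcup_n\Sigma_n$ of length less than $\mu$. Then $|H|\leq\lambda$. Put
\[X=\{0,1\}^\lambda\times\prod_{t\in H^{<\omega}}\Sigma_{|t|},\]
with the product topology and the product measure.

Given $\theta<\mu$ and points $(v_j,c_j)\in X$ for $j<\theta$, the hypothesis yields
an array $E$ with $v_j\notin E_m$ for all $j$ and $m$. Define $\eta\in H^\omega$
recursively by
\begin{equation}\label{box}
\eta(n)=\bigl(E,\langle c_j(\eta\res n):j<\theta\rangle\bigr).
\end{equation}
Let $\Omega$ be the set of all $\eta$ obtained in this way. Then
$|\Omega|\leq\lambda$. Each $\eta\in\Omega$ determines the array $E=E^\eta$ and the
$\theta$ sequences $\langle c_j(\eta\res n):n<\omega\rangle$.

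Say that a sequence $\langle a_n:n<\omega\rangle$ \emph{points to}
$z\in\{0,1\}^\omega$ if $a_n\in\{\star,z\res n\}$ for all $n$, and $a_n\neq\star$
for infinitely many $n$. A sequence points to at most one $z$. Fix
$S\subseteq\{0,1\}^\omega$ of size $\mu$. For each $\eta\in\Omega$ choose
$z_\eta\in S$ to which none of its $\theta$ sequences points.

Let $F_\eta$ be the set of $(v,c)\in X$ which satisfy the following for every $n$:
\begin{enumerate}
\item[$(\dagger)_{\eta,n}$] either $c(\eta\res n)=z_\eta\res n$, or else
$c(\eta\res n)=\star$ and $v\in E^\eta_{m,n}$, where
$m=|\{i<n:c(\eta\res i)\neq\star\}|$.
\end{enumerate}
Each of these requirements defines a clopen set, and the first alternative can be
taken for all $n$. So $F_\eta$ is closed and non-empty. Our algebra is the algebra
of clopen subsets of the compact space
\[
K=\{(x,\varepsilon)\in X\times\{0,1\}^\Omega:
x\in F_\eta\text{ whenever }\varepsilon(\eta)=1\}.
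\]

\smallskip\noindent\emph{The density is at least $\mu$.}
Take $\theta<\mu$ points of $K$, with projections $(v_j,c_j)$ to $X$, and form
$\eta$ as in \eqref{box}. Suppose that $(v_j,c_j)\in F_\eta$. By the choice of
$z_\eta$, we have $c_j(\eta\res n)=\star$ for all large $n$. Then
$v_j\in E^\eta_{m,n}$ for a fixed $m$ and all large $n$. So $v_j\in E^\eta_m$, a
contradiction. Hence the non-empty clopen subset of $K$ defined by
$\varepsilon(\eta)=1$ contains none of the given points.

\smallskip\noindent\emph{A reduction.}
Define $\Phi:X\times\{0,1\}^\Omega\to K$ by $\Phi(x,\varepsilon)=(x,\varepsilon')$,
where $\varepsilon'(\eta)=\varepsilon(\eta)$ if $x\in F_\eta$, and
$\varepsilon'(\eta)=0$ otherwise. Preimages of clopen sets are measurable. So $\Phi$
carries the product measure to a measure $\nu$ on our algebra.

Let $U\subseteq K$ be clopen and $(x,\varepsilon)\in U$. Choose a basic clopen box
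$V\subseteq X$ containing $x$, and a finite $s\subseteq\Omega$, such that $U$
contains every $(x',\varepsilon')\in K$ with $x'\in V$ and
$\varepsilon'\res s=\varepsilon\res s$. Let $s_1=\{\eta\in s:\varepsilon(\eta)=1\}$.
Choose $\ell$ so large that the sequences $\eta\res\ell$, $\eta\in s$, are distinct,
and $V$ restricts no coordinate $t$ with $|t|\geq\ell$.

The requirements $(\dagger)_{\eta,n}$ with $\eta\in s_1$ and $n<\ell$ hold at $x$,
and involve no coordinate $t$ with $|t|\geq\ell$. Shrinking $V$ in the other
coordinates, we may assume that they hold throughout $V$. Put
$V^{*}=V\cap\bigcap_{\eta\in s_1}F_\eta$. Then
\begin{equation}\label{pre}
V^{*}\times\{\varepsilon':\varepsilon'\res s=\varepsilon\res s\}\subseteq\Phi^{-1}[U].
\end{equation}

\smallskip\noindent\emph{The measure $\nu$ is strictly positive.}
Write $V=V_0\times V_1$ with $V_0\subseteq\{0,1\}^\lambda$. For large $M$ the set
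\[V_0'=V_0\cap\bigcap_{\eta\in s_1}\bigcap_{m\geq M}E^\eta_m\]
has positive measure, since at most $|s_1|2^{1-M}$ has been removed from $V_0$. Let
$V_1'$ consist of those $c\in V_1$ such that, for each $\eta\in s_1$,
\[
c(\eta\res n)=z_\eta\res n\quad(\ell\leq n<\ell+M),\qquad
c(\eta\res n)=\star\quad(n\geq\ell+M).
\]
These coordinates are distinct and are not restricted by $V_1$. As
$\prod_n(1-2^{-n-1})>0$, the set $V_1'$ has positive measure. For $c\in V_1'$,
$\eta\in s_1$ and $n\geq\ell+M$, the number $m$ in $(\dagger)_{\eta,n}$ is at least
$M$. Hence $V_0'\times V_1'\subseteq V^{*}$, and $\nu(U)>0$ by \eqref{pre}.

\smallskip\noindent\emph{The density is at most $\mu$.}
Using (HMP), and independently of $U$, fix dense sets $X_0\subseteq X$ and
$Y_0\subseteq\{0,1\}^\Omega$ of size at most $\mu$. For each $i<\omega$ also fix a
family $\Gamma_i$ of at most $\mu$ functions $H^i\to S$ containing an extension of
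every finite partial function. For $x'\in X_0$ and $\gamma\in\Gamma_i$, let
$x'_\gamma$ be the point obtained from $x'$ by changing each coordinate $t$ with
$|t|\geq i$ to $\gamma(t\res i)\res|t|$. The set $X_1$ of all these points has size
at most $\mu$.

Take $x'\in X_0\cap V$, and $\gamma\in\Gamma_\ell$ with
$\gamma(\eta\res\ell)=z_\eta$ for all $\eta\in s_1$. Then $x'_\gamma\in V$, and it
satisfies the first alternative of $(\dagger)_{\eta,n}$ for all $\eta\in s_1$ and
$n\geq\ell$. So $x'_\gamma\in V^{*}$. By \eqref{pre}, $\Phi[X_1\times Y_0]$ meets
$U$. Thus $\Phi[X_1\times Y_0]$ is dense in $K$.
\end{proof}

Let $\fM_\lambda$ be the measure algebra of $\{0,1\}^\lambda$, for infinite
$\lambda$. We use three known facts.
\begin{enumerate}
\item[(M1)] Every Boolean algebra of size at most $\lambda$ with a strictly positive
measure embeds in $\fM_\lambda$. This is a consequence of Maharam's theorem
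\cite[Chapter 33]{Fr}.
\item[(M2)] $d(\fM_\lambda)=\non(\cN_\lambda)$; see \cite[\S524]{Fr}.
\item[(M3)] If $\lambda\leq2^\theta$, then $\non(\cN_\lambda)\leq\theta^{\aleph_0}$.
Indeed, the family given by (EK) meets every non-empty set depending on countably
many coordinates, so it is not null.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\lambda=2^\mu$. If $B$ has a strictly positive measure and $d(B)=\mu$, then
$|B|\leq\lambda$. By (M1) and (M2), $\mu\leq\non(\cN_\lambda)$.

Conversely, let $\mu\leq\non(\cN_\lambda)$. The case $\mu\leq\con$ is
Lemma~\ref{small}, so assume that $\theta^{\aleph_0}\leq\mu$ for all $\theta<\mu$. If
$2^\theta<\lambda$ for all $\theta<\mu$, take the free algebra on $\lambda$
generators. It has a strictly positive measure, and its density is $\mu$ by (HMP)
and the inequality $|B|\leq2^{d(B)}$. Otherwise $2^\theta=\lambda$ for some
$\theta<\mu$. Then (M3) gives
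$\mu\leq\non(\cN_\lambda)\leq\theta^{\aleph_0}\leq\mu$, and $d(\fM_\lambda)=\mu$ by
(M2).
\end{proof}

Under GCH every infinite cardinal is the density of a free algebra. The hypothesis
of the last proposition holds after adding $\aleph_3$ Cohen subsets of $\omega_1$ to
a model of GCH. So ZFC does not decide whether all infinite cardinals are densities
of algebras with strictly positive measures.

\begin{proposition}
Assume CH and $2^{\aleph_1}=2^{\aleph_2}=\aleph_3$. If $B$ is a ccc Boolean algebra
with $d(B)=\aleph_2$, then $B$ has no strictly positive measure, and
$\link_2(B)\leq\aleph_1$.
\end{proposition}

\begin{proof}
By (M3), $\non(\cN_{\aleph_3})\leq\aleph_1$. So the first assertion follows from
Theorem~\ref{t2}.

For the second, let $\bar B$ be the completion of $B$. It is ccc and has size at most
$\aleph_3^{\aleph_0}=\aleph_3$. Under CH, every complete ccc algebra of size less
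than $\aleph_\omega$ has the weak Freese--Nation property \cite{FKS,FS}. That is,
there are countable sets $h(a)\subseteq\bar B$ such that whenever $a\leq b$, some
$c\in h(a)\cap h(b)$ satisfies $a\leq c\leq b$.

For $a\in\bar B^{+}$ define $\varphi_a:h(a)\cup h(-a)\to\{0,1\}$ by $\varphi_a(c)=1$
if and only if $a\leq c$. If $a,b\in\bar B^{+}$ are disjoint, take
$c\in h(a)\cap h(-b)$ with $a\leq c\leq-b$. Then $\varphi_a(c)=1$ and
$\varphi_b(c)=0$. Hence $\{a\in\bar B^{+}:\varphi_a\subseteq\varphi\}$ is $2$-linked
for each $\varphi:\bar B\to\{0,1\}$. By (EK) and CH, $\aleph_1$ of these sets cover
$\bar B^{+}$.
\end{proof}

\end{document}
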